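\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\textnormal{\textsc{Sl}}}
\newcommand{\OGSL}{\textnormal{\textsc{Sl[1g]}}}
\newcommand{\LTL}{\textnormal{\textsc{Ltl}}}
\newcommand{\ATLS}{\textnormal{\textsc{Atl}}\ensuremath{^{*}}}
\newcommand{\CGS}{\textnormal{\textsc{Cgs}}}
\newcommand{\PTime}{\textnormal{\textsc{PTime}}}
\newcommand{\TwoExp}{\textnormal{2\textsc{ExpTime}}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Trk}{\mathrm{Trk}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\play}{\mathsf{play}}
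\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Next}{\mathsf{X}\,}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\SUntil}{\mathbin{\mathsf{U}^{+}}}
\newcommand{\Release}{\mathbin{\mathsf{R}}}
\newcommand{\Exs}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\All}[1]{[\![#1]\!]}
\newcommand{\emodels}{\models_{\mathrm{E}}}

\title{Reasoning About One Goal:\\ A Short Proof of the Model-Checking Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the verification of multi-agent systems, \emph{One-Goal Strategy Logic}
(\OGSL) offers arbitrary alternation of strategy quantifiers at the cost of
\ATLS. Mogavero, Murano, Perelli, and Vardi proved that its model-checking
problem is \PTime-complete in the model and \TwoExp-complete in the
specification, and that its strategy quantifiers can be resolved one history at
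a time, a property called \emph{elementariness}. Their proof uses Borel
determinacy and the nondeterminization of tree automata. Later proofs import a
translation of \LTL\ into deterministic automata and the memoryless determinacy
of parity games.

In this paper, we obtain the upper bounds and elementariness from two short
inductions, assuming only Skolemization and the Knaster--Tarski theorem. The
main observation is that a deterministic parity automaton can absorb one more
temporal operator by running two copies of itself.
\end{abstract}

\section{Introduction}

In a system with several agents, correctness often depends on what some agents
can enforce against the others. \emph{Alternating-Time Temporal Logic} (\ATLS,
for short)~\cite{AHK02} expresses such requirements by setting a coalition
against its complement. \emph{Strategy Logic} (\SL, for short), introduced for
two-player turn-based games in~\cite{CHP10} and developed for concurrent games by
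Mogavero, Murano, Perelli, and Vardi~\cite{MMPV}, quantifies over strategies
explicitly. Its model-checking problem is non-elementary.

The central positive result of~\cite{MMPV} concerns the \emph{one-goal} fragment
\OGSL, in which each block of quantifiers governs a single play. Although this
fragment strictly extends \ATLS, its model-checking problem is \PTime-complete in
the model and \TwoExp-complete in the specification. The original proof first
establishes \emph{elementariness}: on each history, an existential strategy needs
to know only the actions that the preceding universal strategies take on that
history. This step uses a game whose moves are Skolem functions, a duality theory
for that game, and Borel determinacy~\cite{Mar75}. The proof then translates the
goal into a B\"uchi word automaton, builds a tree automaton from it,
nondeterminizes the latter~\cite{MS95}, and tests emptiness.

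The simplest proof we know of is that of Gardy, Bouyer, and
Markey~\cite{GBM18}; a related procedure is due to \v{C}erm\'ak, Lomuscio, and
Murano~\cite{CLM15}. It expands each state into a turn-based tree of action
choices and takes the product with a deterministic parity automaton for the goal.
This reduction is short, but it leaves most of the work to imported results: a
doubly exponential translation of \LTL\ into deterministic parity automata, the
memoryless determinacy of parity games, and an algorithm for solving them. The
heaviest of these is the translation, classically obtained by composing a B\"uchi
construction with Safra--Piterman determinization~\cite{Saf88,Pit07}.

We give a proof that imports none of these results. It has two steps.
\begin{enumerate}
\item We remove the temporal operators of the goal one at a time. Along a word,
all positions at which an innermost operator is still undecided eventually
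receive the \emph{same} truth value. Two copies of the automaton for the
remaining formula therefore suffice, one for each value. Each operator squares
the size and doubles the number of priorities, which gives the required bounds
(Lemma~\ref{lem:aut}).
\item We read the quantifier prefix as a monotone operator on sets of positions
and take a nested fixpoint. Membership in the fixpoint yields an elementary
witness. By De Morgan's laws, its complement is the fixpoint for the negated
sentence, so only this one implication has to be proved
(Lemma~\ref{lem:fix}).
\end{enumerate}
Evaluating the fixpoint is the model-checking algorithm. The argument needs no
nondeterministic automata and no tree automata. It also needs no memoryless
strategies, since it never introduces intermediate positions that reveal actions.

\medskip\noindent\emph{Related works.}
Quantifying over actions in the product with a deterministic parity automaton is
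the idea of~\cite{CLM15,GBM18}, and we keep it. The nested fixpoint for a parity
condition is due to Emerson and Jutla~\cite{EJ91}; see also~\cite{Wal02}, and
\cite{AHM01,HS21} for concurrent games and general monotone operators.
Lemma~\ref{lem:fix} is a version of this classical result, proved here in the
weak form that we need. Replacing innermost temporal subformulas by fresh
propositions goes back at least to the algorithm of Courcoubetis and Yannakakis
for Markov chains~\cite{CY95}. Translations of \LTL\ that avoid Safra's
construction are also known. They rest on a decomposition theorem for
\LTL~\cite{EKS18} or pass through limit-deterministic
automata~\cite{EKRS22,LP26}. To the best of our knowledge, the two-copy
construction of Lemma~\ref{lem:aut} is new.

\medskip\noindent\emph{Note on~\cite{MMPV}.}
We reprove the two theorems called ``\OGSL\ Model Checking'' and ``\OGSL\
Elementariness'' in the arXiv version of that work. We allow nested sentences,
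variables shared by several agents, and, for elementariness, countably infinite
structures. As in that work, the lower bounds are inherited from \ATLS. Its
non-elementary bounds for the larger logics are separate results and are not
treated here.

\medskip\noindent\emph{Outline.}
Section~\ref{sec:logic} defines the logic and Section~\ref{sec:hard} records the
lower bounds. Sections~\ref{sec:goals} and~\ref{sec:quant} carry out the two
steps above and derive elementariness. Section~\ref{sec:proc} gives the
algorithm.

\section{One-Goal Strategy Logic}\label{sec:logic}

In this section, we recall from~\cite{MMPV} the structures, the logic, and its
elementary semantics.

\subsection{Underlying framework}

\begin{definition}[Concurrent Game Structures]
A \emph{concurrent game structure} (\CGS, for short)
$\cG=\langle\AP,\Ag,\Ac,\St,\lambda,\tau,s_0\rangle$ consists of finite non-empty
sets $\AP$ of propositions and $\Ag$ of agents, countable non-empty sets $\Ac$ of
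actions and $\St$ of states, a labeling $\lambda:\St\to2^{\AP}$, a transition
function $\tau:\St\times\Ac^{\Ag}\to\St$, and an initial state $s_0$.
\end{definition}

A \emph{path} is an infinite sequence of states in which each state is obtained
from the previous one by a transition. A \emph{track} is a non-empty finite
prefix of a path. We write $\Trk(s)$ for the set of tracks starting at $s$, and
$\Str(s)$ for the set of \emph{strategies} $\Trk(s)\to\Ac$. A profile
$f:\Ag\to\Str(s)$ determines the path $\play(f,s)$ from $s$ along which, after
each track $\rho$, each agent $\alpha$ takes the action $f(\alpha)(\rho)$.

\subsection{Syntax and semantics}

A \emph{binding} $\flat$ assigns a variable to each agent. We view it as a
function from $\Ag$ onto a set $V$ of variables, so $|V|\le|\Ag|$. A
\emph{quantification prefix} $\wp$ over $V$ lists each $x\in V$ once, either as
an existential $\Exs{x}$ or as a universal $\All{x}$. The set of its universal
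variables is $\All{\wp}$, and its \emph{dual} $\overline\wp$ exchanges the two
kinds of quantifiers. For a non-empty set $D$, we write
\[
  \wp\,a\in D^{V}.\ R(a)
\]
for the ordinary statement obtained by quantifying the values $a(x)\in D$ as
$\wp$ prescribes.

\begin{definition}[\OGSL\ Syntax and Semantics]
Formulas are given by
\[
  \varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid
  \Next\varphi\mid\varphi\Until\varphi\mid\varphi\Release\varphi\mid
  \wp\flat\varphi,
\]
where $p\in\AP$ and $\wp$ is a prefix over the range $V$ of $\flat$. They are
evaluated on paths, with the usual \LTL\ clauses for all constructs but the last.
A formula $\wp\flat\psi$ holds on a path starting at $s$ iff
\[
  \wp\,\chi\in\Str(s)^{V}.\ \ \play(\chi\circ\flat,s)\models\psi.
\]
\end{definition}

A \emph{sentence} is a formula all of whose temporal operators lie in the scope
of some $\wp\flat$. Its truth depends only on the first state $s$ of the path,
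and we write $\cG,s\models\varphi$.\footnote{In~\cite{MMPV}, formulas are
evaluated on a state and an assignment of strategies, which is translated along
the play. The two presentations agree, because an \OGSL\ formula has no free
variables and translating an assignment amounts to taking a suffix of its play.
When $\psi$ is already a sentence, \cite{MMPV} takes $\wp$ to be empty; under
either convention $\wp\flat\psi$ then just means $\psi$.}
The \emph{model-checking problem} asks whether $\cG,s_0\models\varphi$, for a
sentence $\varphi$ and a finite \CGS\ $\cG$ with $\tau$ given as a table. In
particular, $|\cG|\ge|\St|\cdot|\Ac|^{|\Ag|}$. The size $|\varphi|$ is the number
of subformulas of $\varphi$.

\subsection{Elementary semantics}

\begin{definition}[Dependence Maps]
A \emph{dependence map} for $\wp$ over $D$ is a function
$\theta:D^{\All{\wp}}\to D^{V}$ such that $\theta(u)$ extends $u$ and, for each
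existential $x$, the value $\theta(u)(x)$ depends only on the values of $u$ on
the variables preceding $x$.
\end{definition}

Thus a dependence map is a tuple of Skolem functions. Ordinary
\emph{Skolemization} says that $\wp\,a\in D^V.\,R(a)$ holds iff $R$ is true on
the whole range of some dependence map for $\wp$ over $D$.

Suppose that $h$ assigns to each $\rho\in\Trk(s)$ a dependence map $h(\rho)$ for
$\wp$ over $\Ac$. For $\chi\in\Str(s)^{\All{\wp}}$, put
\begin{equation}\label{eq:elem}
  \theta_h(\chi)(x)(\rho)=h(\rho)\bigl(y\mapsto\chi(y)(\rho)\bigr)(x).
\end{equation}
Then $\theta_h$ is a dependence map over $\Str(s)$, since both requirements hold
track by track.

\begin{definition}[Elementary Semantics]
The dependence maps of the form $\theta_h$ are called
\emph{elementary}.\footnote{In~\cite{MMPV}, $h$ is called the adjoint, and it is
$\theta_h$ that is required to be a dependence map. Applying~\eqref{eq:elem} to
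constant strategies shows that each $h(\rho)$ is then one too, so the definitions
coincide.}
The relation $\emodels$ is defined like $\models$, except that
$\cG,s\emodels\wp\flat\psi$ iff there is an elementary dependence map $\theta$
for $\wp$ over $\Str(s)$ such that $\play(\theta(\chi)\circ\flat,s)\emodels\psi$
for all $\chi\in\Str(s)^{\All{\wp}}$.
\end{definition}

By Skolemization over $\Str(s)$, for every \LTL\ formula $\psi$,
\begin{equation}\label{eq:coh}
  \cG,s\emodels\wp\flat\psi\quad\text{implies}\quad\cG,s\models\wp\flat\psi.
\end{equation}

\section{Model-Checking Hardness}\label{sec:hard}

In this section, we transfer the lower bounds for \ATLS. These already hold for
the following problem: given a finite turn-based game between two players
$\alpha$ and $\beta$ and an \LTL\ formula $\psi$, decide whether $\alpha$ has a
strategy enforcing $\psi$. The problem is \TwoExp-hard in the size of
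$\psi$~\cite{Ros92,AHK02}, and \PTime-hard for a fixed reachability
formula~\cite{Imm81,AHK02}.

\begin{lemma}[\OGSL\ Hardness]\label{lem:hard}
Model checking \OGSL\ is \PTime-hard in the size of the model and \TwoExp-hard in
the size of the specification.
\end{lemma}
\begin{proof}
View the game as a \CGS\ whose states and actions are the vertices. The action of
the owner of a vertex names the next vertex, an illegal choice being replaced by
a fixed legal one. Then $\alpha$ can enforce $\psi$ iff
$\Exs{x}\All{y}(\alpha,x)(\beta,y)\psi$ holds, where $(\alpha,x)(\beta,y)$ binds
$\alpha$ to $x$ and $\beta$ to $y$.
\end{proof}

\section{Temporal Goals}\label{sec:goals}

In this section, we build a deterministic automaton for an \LTL\ formula directly
from its syntax.

\begin{definition}[Parity Automata]
A \emph{deterministic parity automaton} with $d$ priorities over an alphabet
$\Sigma$ has a finite set $Q$ of states, an initial state $\iota$, and functions
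$\delta:Q\times\Sigma\to Q$ and $c:Q\times\Sigma\to\{0,\dots,d-1\}$. On reading
$\sigma$ in state $q$, it emits the priority $c(q,\sigma)$ and moves to
$\delta(q,\sigma)$. It accepts an infinite word iff the $\limsup$ of the emitted
priorities is even.
\end{definition}

\begin{lemma}[Goal Automaton]\label{lem:aut}
Let $\psi$ be an \LTL\ formula with at most $t$ distinct subformulas headed by a
temporal operator. The words satisfying $\psi$ are recognized by a deterministic
parity automaton with at most $48^{2^t}$ states and $2^{t+1}$ priorities. Over
the propositions of $\psi$, this automaton can be built in time
$2^{2^{O(|\psi|)}}$.
\end{lemma}
\begin{proof}
Let $\psi_1\SUntil\psi_2$ be the strict until, with the meaning
$\Next(\psi_1\Until\psi_2)$. The equivalences
\begin{gather*}
  \Next\psi_1\equiv\mathit{false}\SUntil\psi_1,\qquad
  \psi_1\Release\psi_2\equiv\neg(\neg\psi_1\Until\neg\psi_2),\\
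  \psi_1\Until\psi_2\equiv\psi_2\vee\bigl(\psi_1\wedge(\psi_1\SUntil\psi_2)\bigr)
\end{gather*}
let us assume that $\SUntil$ is the only temporal operator, without increasing
the number of distinct temporal subformulas. By induction on $t$, we build an
automaton with $d\le2^{t+1}$ even and $4|Q|d^2\le48^{2^t}$.

If $\psi$ is propositional, the first letter sends the automaton to an accepting
or a rejecting sink. Here $|Q|=3$ and $d=2$.

Otherwise, choose a subformula $\eta=\psi_1\SUntil\psi_2$ with $\psi_1$ and
$\psi_2$ propositional. Replace all its occurrences by a fresh proposition $r$,
and let $\cA=\langle Q,\iota,\delta,c\rangle$, with $d$ priorities, be the
automaton for the resulting formula. For a letter $\sigma$, let $\sigma^0=\sigma$
and $\sigma^1=\sigma\cup\{r\}$. Given a word $w$, let $w^*$ be obtained by
annotating each letter in this way with the truth value of $\eta$ at its
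position. Then $w\models\psi$ iff $\cA$ accepts $w^*$.

Call a letter \emph{decisive} if it satisfies $\psi_2\vee\neg\psi_1$. Its
\emph{verdict} is $1$ if it satisfies $\psi_2$, and $0$ otherwise. The formula
$\eta$ holds at a position iff there is a strictly later decisive letter and the
first such letter has verdict $1$. Cut $w$ into \emph{blocks} just before each
decisive letter; the first block may be empty. Then $\eta$ is constant on each
block. On a finite block, its value is the verdict of the letter following the
block. On an infinite last block, its value is $0$.

The automaton $\cB$ for $\psi$ tries both values on the current block. Its state
consists of two pairs $(q_0,m_0),(q_1,m_1)\in Q\times\{0,\dots,d-1\}$, both
initially $(\iota,0)$. On reading $\sigma$, it performs the following two steps.
\begin{enumerate}
\item If $\sigma$ is decisive with verdict $b$, it emits $d+m_b$ and then
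overwrites both pairs with $(q_b,0)$. Otherwise, it emits $c(q_0,\sigma^0)$.
\item For $j=0,1$, it replaces $(q_j,m_j)$ by
$\bigl(\delta(q_j,\sigma^j),\,\max\{m_j,c(q_j,\sigma^j)\}\bigr)$.
\end{enumerate}
These steps maintain the following invariant. The state $q_j$ is the one that
$\cA$ reaches when the earlier blocks are annotated as in $w^*$ and the part of
the current block read so far is annotated with $j$. The number $m_j$ is the
largest priority that $\cA$ emits on that part, or $0$ if the part is empty.

Let $\ell$ be the $\limsup$ of the priorities of $\cA$ on $w^*$. If $w$ has
finitely many decisive letters, copy $0$ is correct on the last block. So $\cB$
eventually emits the same priorities as $\cA$, and its $\limsup$ is $\ell$. If
$w$ has infinitely many decisive letters, then after each block $\cB$ emits $d$
plus the largest priority of $\cA$ on that block of $w^*$. All its other
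priorities are below $d$, so its $\limsup$ is $d+\ell$. Since $d$ is even, in
both cases $\cB$ accepts $w$ iff $\cA$ accepts $w^*$.

Finally, $\cB$ has $(|Q|d)^2$ states and $2d$ priorities, and
\[
  4\,(|Q|d)^2\,(2d)^2=\bigl(4|Q|d^2\bigr)^2,
\]
which completes the induction. Each stage fills a transition table with at most
$48^{2^t}\cdot2^{|\psi|+t}$ entries. As we can take $t\le|\psi|$, the time bound
follows.
\end{proof}

\section{Strategy Quantifications}\label{sec:quant}

In this section, we handle the quantification prefix. We first treat a parity
condition on an arbitrary set of positions, and then apply the result to the
product of a \CGS\ with the goal automaton.

\subsection{Prefix fixpoints}

Fix a prefix $\wp$ over $V$ and a possibly infinite set $\Pos$ of
\emph{positions}. Suppose that each position $v$ has a priority
$c(v)\in\{0,\dots,d-1\}$ and a successor $v\cdot a$ for each $a\in\Ac^V$.

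A \emph{plan} $g$ assigns to each non-empty finite sequence of positions a
dependence map for $\wp$ over $\Ac$. Its \emph{outcomes} from $v_0$ are the
infinite sequences $v_0v_1\cdots$ such that, for all $i$, we have
$v_{i+1}=v_i\cdot a$ for some $a$ in the range of $g(v_0\cdots v_i)$. These
ranges are non-empty, so every finite sequence that obeys $g$ extends to an
outcome. We say that $\wp$ \emph{forces} $L\subseteq\Pos^\omega$ from $v$ if some
plan has all its outcomes from $v$ in $L$. For $E\subseteq\{0,\dots,d-1\}$, let
$\overline E$ be the set of the remaining priorities, and let $L_E$ be the set of
sequences with $\limsup_i c(v_i)\in E$.

By the Knaster--Tarski theorem~\cite{Tar55}, a monotone map $f$ on a powerset has
a least fixpoint $\mu Y.f(Y)$ and a greatest fixpoint $\nu Y.f(Y)$. Both are
monotone in $f$, and the least one is contained in every $Y$ with
$f(Y)\subseteq Y$.

\begin{definition}[Prefix Fixpoint]
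Define monotone maps $\Phi_0,\dots,\Phi_d$ on subsets of $\Pos$ by
\begin{align*}
  \Phi_0(Z_0,\dots,Z_{d-1})
    &=\{\,v:\ \wp\,a\in\Ac^V.\ v\cdot a\in Z_{c(v)}\,\},\\
  \Phi_{k+1}(Z_{k+1},\dots,Z_{d-1})
    &=\begin{cases}
      \nu Y.\,\Phi_k(Y,Z_{k+1},\dots,Z_{d-1})&\text{if }k\in E,\\
      \mu Y.\,\Phi_k(Y,Z_{k+1},\dots,Z_{d-1})&\text{if }k\notin E.
    \end{cases}
\end{align*}
The last map $\Phi_d$ has no arguments. We denote its value by $W(\wp,E)$.
\end{definition}

\begin{lemma}[Prefix Determinacy]\label{lem:fix}
From every position in $W(\wp,E)$, the prefix $\wp$ forces $L_E$. From every
other position, $\overline\wp$ forces $L_{\overline E}$.
\end{lemma}
\begin{proof}
Complementing the arguments and the value of $\Phi_0$ replaces $\wp$ by
$\overline\wp$, and complementation exchanges least and greatest fixpoints. Hence
$\Pos\setminus W(\wp,E)=W(\overline\wp,\overline E)$, and it suffices to prove
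the first assertion.

Let $L_k(Z_k,\dots,Z_{d-1})$ be the set of sequences $v_0v_1\cdots$ such that
either
\begin{itemize}
\item there is a least $i$ with $c(v_i)\ge k$, and $v_{i+1}\in Z_{c(v_i)}$; or
\item all priorities are below $k$, and the sequence belongs to $L_E$.
\end{itemize}
We show by induction on $k$ that $\wp$ forces $L_k(Z_k,\dots,Z_{d-1})$ from every
position in $\Phi_k(Z_k,\dots,Z_{d-1})$. The case $k=d$ is the assertion. For
$k=0$, only the first move matters, and Skolemization over $\Ac$ provides it.

For the inductive step, fix $Z=(Z_{k+1},\dots,Z_{d-1})$. Call a finite sequence a
\emph{round} if its last position has priority $k$ and all its other positions
have smaller priority. The definitions give two facts.
\begin{enumerate}
\item[(a)] If a sequence in $L_k(Y,Z)$ starts with a round, the position after
that round is in $Y$. If it does not, the sequence is in $L_{k+1}(Z)$.
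\item[(b)] A round followed by a sequence in $L_{k+1}(Z)$ is in $L_{k+1}(Z)$.
\end{enumerate}

\emph{[Case $k\notin E$].}
Let $Y$ be the set of positions from which $\wp$ forces $L_{k+1}(Z)$. From a
position in $\Phi_k(Y,Z)$, follow a plan forcing $L_k(Y,Z)$. If an initial round
is completed, the next position is in $Y$ by~(a); start afresh there with a plan
forcing $L_{k+1}(Z)$. By~(a) and~(b), all outcomes are in $L_{k+1}(Z)$. Thus
$\Phi_k(Y,Z)\subseteq Y$, so $Y$ contains the least fixpoint $\Phi_{k+1}(Z)$.

\emph{[Case $k\in E$].}
Let $Y=\Phi_{k+1}(Z)$, so that $Y=\Phi_k(Y,Z)$. For each position in $Y$, choose
a plan forcing $L_k(Y,Z)$ from it. Starting in $Y$, follow the chosen plan.
Whenever the positions visited since the last start form a round, the next
position is in $Y$ by~(a); start afresh with the plan chosen for it. An outcome
with finitely many restarts is in $L_{k+1}(Z)$ by~(a) and~(b). An outcome with
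infinitely many restarts is a concatenation of rounds. It has no priority above
$k$ and its $\limsup$ is $k\in E$, so it is in $L_{k+1}(Z)$ as well.
\end{proof}

\subsection{Elementariness}

Let $\cG$ be a \CGS\ and $\wp\flat\psi$ a sentence with $\psi$ in \LTL. Take the
automaton $\langle Q,\iota,\delta,c\rangle$ of Lemma~\ref{lem:aut} for $\psi$,
and let it ignore the propositions that do not occur in $\psi$. Put
\[
  \Pos=\St\times Q,\qquad c(s,q)=c(q,\lambda(s)),\qquad
  (s,q)\cdot a=\bigl(\tau(s,a\circ\flat),\,\delta(q,\lambda(s))\bigr),
\]
and let $E$ be the set of even priorities.

\begin{theorem}[Goal Characterization]\label{thm:char}
For every state $s$, the following are equivalent:
\textup{(i)}~$(s,\iota)\in W(\wp,E)$;
\textup{(ii)}~$\cG,s\emodels\wp\flat\psi$;
\textup{(iii)}~$\cG,s\models\wp\flat\psi$.
\end{theorem}
\begin{proof}
Lift each track or path $\rho$ from $s$ to the sequence $\widehat\rho$ of
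positions $(\rho_i,q_i)$, where $q_0=\iota$ and
$q_{i+1}=\delta(q_i,\lambda(\rho_i))$. A path satisfies $\psi$ iff its lift is in
$L_E$. Given a plan $g$ for $\wp$ or for $\overline\wp$, set
$h(\rho)=g(\widehat\rho)$. By~\eqref{eq:elem}, the actions that the strategies
$\theta_h(\chi)$ take on a track $\rho$ form a valuation in the range of
$g(\widehat\rho)$. So, for every $\chi$, the lift of
$\play(\theta_h(\chi)\circ\flat,s)$ is an outcome of $g$ from $(s,\iota)$.

Now apply Lemma~\ref{lem:fix}. If~(i) holds, a plan forcing $L_E$ gives~(ii), and
(iii) follows by~\eqref{eq:coh}. If~(i) fails, a plan for $\overline\wp$ forcing
$L_{\overline E}$ gives $\cG,s\emodels\overline\wp\flat\neg\psi$.
By~\eqref{eq:coh}, we get $\cG,s\models\overline\wp\flat\neg\psi$, which is the
negation of~(iii). Then~(ii) fails too, again by~\eqref{eq:coh}.
\end{proof}

Nested sentences are handled by the usual bottom-up labeling~\cite{AHK02}.

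\begin{corollary}[\OGSL\ Elementariness]\label{cor:elem}
On every \CGS, finite or not, the relations $\models$ and $\emodels$ agree on all
\OGSL\ formulas.
\end{corollary}
\begin{proof}
In an innermost subformula of the form $\wp\flat\psi$, the formula $\psi$ is in
\LTL. By Theorem~\ref{thm:char}, this subformula holds at the same states under
both semantics. Label these states with a fresh proposition and substitute it for
the subformula. Tracks, strategies, and plays are unchanged, so the truth of the
whole formula is preserved under both semantics. Repeating this step leaves an
\LTL\ formula, on which the two semantics agree by definition.
\end{proof}

\section{Model-Checking Procedure}\label{sec:proc}

It remains to count the cost of the labeling.

\begin{theorem}[\OGSL\ Model Checking]
Model checking \OGSL\ is \PTime-complete in the size of the model and
\TwoExp-complete in the size of the specification. It can be done in time
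$|\cG|^{2^{O(|\varphi|)}}$.
\end{theorem}
\begin{proof}
Carry out the substitutions in the proof of Corollary~\ref{cor:elem}. After at
most $|\varphi|$ of them, the sentence $\varphi$ has become propositional and can
be evaluated at $s_0$. By Theorem~\ref{thm:char}, each substitution requires one
goal automaton and one set $W(\wp,E)$. By Lemma~\ref{lem:aut}, the automaton is
built in time $2^{2^{O(|\varphi|)}}$, and
\[
  |\Pos|\le|\St|\cdot48^{2^{|\varphi|}},\qquad d\le2^{|\varphi|+1}.
\]
Compute each fixpoint by iteration from $\emptyset$ or from $\Pos$. One
evaluation of $\Phi_{k+1}$ takes at most $|\Pos|+1$ evaluations of $\Phi_k$, so
$W(\wp,E)$ takes at most $(|\Pos|+1)^d$ evaluations of $\Phi_0$. To evaluate
$\Phi_0$, expand the quantifiers of $\wp$ at each position. This examines
$|\Ac|^{|V|}\le|\Ac|^{|\Ag|}\le|\cG|$ valuations per position. The total time is
therefore
\[
  \Bigl(|\cG|\cdot2^{2^{O(|\varphi|)}}\Bigr)^{O(2^{|\varphi|})}
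  =|\cG|^{2^{O(|\varphi|)}},
\]
where we assume $|\cG|\ge2$. This is polynomial in $|\cG|$ for fixed $\varphi$,
and doubly exponential in $|\varphi|$. Lemma~\ref{lem:hard} gives the matching
lower bounds.
\end{proof}

\section{Conclusion}

We derived the model-checking upper bounds and the elementariness of \OGSL\ from
one induction on temporal operators and one on priorities. The proof also shows
where the complexity comes from. The double exponential arises from repeated
squaring, once for each temporal operator. The quantifiers occur only in the
one-step map $\Phi_0$, where evaluating them amounts to scanning the transition
table, however often they alternate.

\end{document}
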